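# Sharp limits on cooperative emission from dense atomic gases including quantum statistics and dipole interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast $N$ two-level atoms can radiate into free space when the shape of the gas, its motional state and its internal state are arbitrary and only the kinetic energy is limited. For point bosons, fermions and hard-sphere bosons we prove upper and lower bounds that agree up to absolute constants. They cover every excitation number and every kinetic energy per atom above a fixed multiple of the recoil energy. At fixed energy per atom, either the Pauli principle or a repulsive core reduces the Dicke law $N^2$ to $N^{3/2}$, and this rate is attained. For a dense Fermi gas we determine the prefactor to within a factor 1.83. For moving hard-sphere atoms with recoil and with electric and magnetic dipole-dipole interactions, the shortest time in which a small fixed fraction of the atoms can radiate scales as $N^{-1/2}$.

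## I. Introduction

Atoms that share one radiation field can emit much faster than independent atoms. When they sit within a wavelength of each other, the rate reaches the Dicke value of order $N^2$ [1,2]. In an extended sample the enhancement depends on geometry, and elongated clouds have long been known to be good emitters [2,3].

In a quantum degenerate gas, exchange statistics also enters. Baßler *et al.* [4] formulated the light-matter problem with electric and magnetic dipoles and computed the emission of an ideal trapped gas with $N_e$ excited and $N_g$ ground state atoms. In a deep trap at zero temperature they found the superradiant law $N_e(N_g+1)$ for bosons and the subradiant law $N_e-\min(N_e,N_g)$ for fermions. Lyne *et al.* [5] added purely dissipative dynamics and recoil in a one-dimensional trap. They also showed that fully inverted fermions in a tight trap follow the Dicke dynamics.

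For atoms at given positions, bounds valid for all internal states are available. Mok *et al.* [6] and Rusconi *et al.* [7] bounded the rate by a multiple of $N\Gamma_{\max}$, where $\Gamma_{\max}$ is the largest collective decay rate. They obtained the law $N^{3/2-1/(2D)}$ for $D$-dimensional arrays and clouds, which gives $N^{4/3}$ in three dimensions. These results take the geometry as an input. In a gas the geometry is part of the quantum state, and statistics and interactions determine what each geometry costs in energy.

Here we maximize the emission over all states of the gas. The upper bounds assume nothing about the trap, the temperature, the Lamb-Dicke parameter or the Hamiltonian. They combine two known tools: the Stein-Tomas restriction inequality [8], with the sharp constant of Foschi [9], and local exclusion estimates of the kind used for the stability of matter [10,11]. Explicit states saturate the bounds up to constants.

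Section II defines the model, and Sec. III bounds the emission of an arbitrary frozen configuration. Section IV gives the scaling laws for degenerate gases. Section V treats the time evolution with dipole-dipole interactions. Experimental scales are discussed in Sec. VI and open points in Sec. VII. The appendices contain the longer derivations.

## II. Model

### A. Emission rate

We consider $N=N_e+N_g$ identical atoms at positions $\mathbf R_j$, with lowering operators $\sigma_j=|g\rangle_j\langle e|_j$. We set $\hbar=1$ and measure lengths in units of the inverse transition wave number $1/k_0$. The wave function is symmetric or antisymmetric under exchange of atoms. For hard spheres of diameter $a\le1$, it also vanishes whenever two atoms are closer than $a$. Mixed states are included by purifying them with an inert auxiliary system.

Emission in the direction $\mathbf u$ is generated by

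$$
\hat\Sigma(\mathbf u)=\int d\mathbf R\,e^{-i\mathbf u\cdot\mathbf R}\,\Psi_g^\dagger(\mathbf R)\Psi_e(\mathbf R)=\sum_j\sigma_je^{-i\mathbf u\cdot\mathbf R_j}.
\tag{1}
$$

The total photon emission rate, in units of the single-atom rate $\Gamma$, is

$$
I=\int_{S^2}d\mathbf u\,D(\mathbf u)\,\langle\hat\Sigma^\dagger(\mathbf u)\hat\Sigma(\mathbf u)\rangle,\qquad D(\mathbf u)=\frac{3}{8\pi}\big(1-|\mathbf u\cdot\mathbf d|^2\big).
\tag{2}
$$

Here $\mathbf d$ is the complex unit dipole vector. We choose the $z$ axis orthogonal to its real and imaginary parts.

The mean kinetic energy, in units of the recoil energy $E_R$, is $\sum_j\langle-\nabla_j^2\rangle$. We denote by $I_\star(N_e,N_g,\tau)$ the supremum of $I$ over all states in which this energy is at most $\tau$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line. The notation $X\asymp Y$ means $cY\le X\le CY$.

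For each $\mathbf u$, the operator $\hat\Sigma$ is a total spin lowering operator up to local phases, and $[\hat\Sigma^\dagger,\hat\Sigma]=N_e-N_g$. Every state therefore obeys

$$
(N_e-N_g)_+\le I\le N_e(N_g+1).
\tag{3}
$$

The deep-trap fermionic and bosonic laws of Ref. [4] are the two ends of this window.

Interchanging $e$ and $g$ preserves the kinetic energy and maps $\hat\Sigma(\mathbf u)$ to $\hat\Sigma^\dagger(-\mathbf u)$. Since $D$ is even, the commutator gives

$$
I_\star(N_e,N_g,\tau)=(N_e-N_g)_++I_\star(m,N-m,\tau),\qquad m=\min(N_e,N_g).
\tag{4}
$$

It thus suffices to treat $N_e=m\le N/2$.

### B. Master equation

For the time evolution we use the standard Markovian equation with quantized motion [4,5,12],

$$
\dot\rho=-i[\mathcal H,\rho]+\Gamma\int d\mathbf u\,D(\mathbf u)\Big(\hat\Sigma\rho\hat\Sigma^\dagger-\tfrac12\{\hat\Sigma^\dagger\hat\Sigma,\rho\}\Big),
\tag{5}
$$

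with $\mathcal H=-E_R\sum_j\nabla_j^2+W$ and

$$
W=\sum_jV(\mathbf R_j)+\sum_{i\ne j}g(\mathbf R_{ij})\,\sigma_i^\dagger\sigma_j+\sum_{i<j}\sum_{\alpha,\beta\in\{e,g\}}\Omega^{\alpha\beta}(\mathbf R_{ij})\,P_i^\alpha P_j^\beta .
\tag{6}
$$

Here $V$ is the trap and $P_j^\alpha$ projects atom $j$ onto level $\alpha$. The static magnetic dipole couplings of Ref. [4] are $\Omega^{\alpha\beta}\propto\mu_\alpha\mu_\beta(1-3\cos^2\theta)/R^3$. The electric exchange is

$$
g=-3\pi\Gamma\,\mathrm{Re}\,G,\qquad G(\mathbf R)=\big[1+(\mathbf d^*\!\cdot\nabla)(\mathbf d\cdot\nabla)\big]\frac{e^{iR}}{4\pi R}.
\tag{7}
$$

Under Eq. (5), $d\langle N_e\rangle/dt=-\Gamma I$.

## III. The classical motion limit

We first fix the positions and let $\chi$ be any normalized internal state. The rate of a quantum gas is the average of the resulting $I(\chi)$ over the position distribution, with $\chi$ depending on the positions.

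Let $Q_{\mathbf y}$ be the cube of side $\ell\le1$ centered at $\mathbf y$. Let $\nu(\mathbf y)$ be the number of atoms in it, and let $S_{\mathbf y}=\sum_{\mathbf R_j\in Q_{\mathbf y}}\sigma_j$. Integrating over the center gives the exact identity

$$
\hat\Sigma(\mathbf u)=\frac{1}{\ell^3b(\mathbf u)}\int d\mathbf y\,e^{-i\mathbf u\cdot\mathbf y}S_{\mathbf y},\qquad b(\mathbf u)=\prod_{\alpha=x,y,z}\frac{\sin(u_\alpha\ell/2)}{u_\alpha\ell/2}.
\tag{8}
$$

On the unit sphere, $b\ge b_0=1-\ell^2/24$.

We now use the dual form of Foschi's theorem [9]: for $\hat F(\mathbf u)=\int d\mathbf y\,e^{-i\mathbf u\cdot\mathbf y}F(\mathbf y)$ on $\mathbb R^3$,

$$
\int_{S^2}d\mathbf u\,|\hat F(\mathbf u)|^2\le4\pi^2\Big(\int|F|^{4/3}\Big)^{3/2}.
\tag{9}
$$

The same inequality holds for vector-valued $F$. Indeed, one sums over components and uses the reverse Minkowski inequality $\sum_\alpha\|\,|F_\alpha|^2\|_{2/3}\le\|\sum_\alpha|F_\alpha|^2\|_{2/3}$. Taking $F(\mathbf y)=S_{\mathbf y}\chi$ and using $D\le3/8\pi$ gives

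$$
I(\chi)\le\frac{3\pi}{2b_0^2\ell^6}\Big(\int d\mathbf y\,\|S_{\mathbf y}\chi\|^{4/3}\Big)^{3/2}.
\tag{10}
$$

This bounds the emission of any configuration by the emission of its subwavelength parts.

Set $\ell=1$, and let $\nu_e(\mathbf y)\le\nu(\mathbf y)$ be the mean number of excitations in $Q_{\mathbf y}$, so that $\int\nu_e=m$. The upper bound in Eq. (3), applied within the cube, gives $\|S_{\mathbf y}\chi\|^2\le\nu_e\nu$. We apply Hölder's inequality to $(\nu_e\nu)^{2/3}$ directly, and also after using $(\nu_e\nu)^{2/3}\le\nu_e^{1/2}\nu^{5/6}$. The two results are

$$
I(\chi)\le C\min\Big\{m\Big(\int\nu^2\Big)^{1/2},\ m^{3/4}\Big(\int\nu^{5/3}\Big)^{3/4}\Big\}.
\tag{11}
$$

If the excitation number is not definite, Eq. (11) holds with $m$ replaced by $N$.

## IV. Quantum degenerate case

### A. Scaling laws

Our main result is the following. There is an absolute constant $C_0$ such that, for all $N$, all $1\le m\le N/2$, all $\tau\ge C_0N$ and all $0<a\le1$,

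$$
I_\star-(N_e-N_g)_+\ \asymp\
\begin{cases}
mN, & \text{point bosons},\\[3pt]
m\,\min\{N,\ \tau^{3/5},\ \tau^{3/4}m^{-1/4}\}, & \text{fermions},\\[3pt]
m\,\min\{N,\ (\tau/a)^{1/2},\ (N/a^3)^{1/2}\}, & \text{hard-sphere bosons}.
\end{cases}
\tag{12}
$$

The upper bounds hold at every energy if $\tau$ is replaced by $\tau+N$.

At half inversion, fixed energy per atom $\varepsilon=\tau/N\le a^{-2}$ and large $N$, the three laws are

$$
N^2,\qquad N^{3/2}\varepsilon^{3/4},\qquad N^{3/2}(\varepsilon/a)^{1/2}.
$$

Fermions can therefore be strongly superradiant, but they need $\varepsilon\gtrsim N^{2/3}$ to reach the Dicke scaling. For bosons with a core of any size, the Dicke scaling ends at $N\sim\varepsilon/a$.

The case $m=1$ shows that fermions at fixed $\varepsilon$ can have $\Gamma_{\max}\asymp N^{3/5}\Gamma$. The bound $N\Gamma_{\max}$ of Refs. [6,7] would thus allow $N^{8/5}$, whereas the true exponent is $3/2$.

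### B. Upper bounds

The bound $mN$ follows from Eq. (3). For the others, App. A proves the exclusion estimates

$$
\Big\langle\int\nu^{5/3}\Big\rangle\le C(\tau+N)\quad\text{(fermions)},\qquad
\Big\langle\int\nu^2\Big\rangle\le N+\frac{C\tau}{a}\quad\text{(hard spheres)},
\tag{13}
$$

where $\ell=1$. Since all powers in Eq. (11) are concave, Jensen's inequality allows us to insert these averages.

For fermions, the second entry of Eq. (11) gives $m^{3/4}\tau^{3/4}$. To use the first entry, note that some octant of the fullest cube contains at least $\max\nu/8$ atoms. This octant lies in $Q_{\mathbf y}$ for a set of $\mathbf y$ of volume $1/8$. Hence $\max\nu\le C(\int\nu^{5/3})^{3/5}$, and

$$
\int\nu^2\le(\max\nu)^{1/3}\int\nu^{5/3}\le C\Big(\int\nu^{5/3}\Big)^{6/5}.
$$

This gives $m\tau^{3/5}$.

For hard spheres of either statistics, the first entry of Eq. (11) gives $m(\tau/a)^{1/2}$. Packing implies $\nu\le C/a^3$, so $\int\nu^2\le CN/a^3$, which gives the last bound in Eq. (12).

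A soft core has the same effect on the exponent. Suppose a pair potential $U\ge0$ exceeds $U_0>0$ at distances up to $a$. Dividing each cube into $O(a^{-3})$ cells of diameter at most $a$ and counting pairs gives $\int\nu^2\le Ca^{-3}(N+\sum_{i<j}U_{ij}/U_0)$. Bounded interaction energy per atom thus also implies $I=O(N^{3/2})$.

### C. States that reach the bounds

Take a real, symmetric or antisymmetric spatial wave function of $N'\le N$ atoms, with density $\varrho$. Multiply it by the symmetric Dicke state with $m$ excitations, and imprint the phase $e^{iqZ_j}$ on every excited atom. The imprint adds $mq^2$ to the kinetic energy. The other $N-N'$ atoms are placed in $|g\rangle$, in distant and very wide wave packets. They do not change $I$ and cost arbitrarily little energy.

In the Dicke state, $\langle\sigma_i^\dagger\sigma_j\rangle=\kappa=m(N'-m)/[N'(N'-1)]$ for $i\ne j$. Therefore

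$$
\langle\hat\Sigma^\dagger\hat\Sigma\rangle=m-\kappa N'+\kappa\Big\langle\Big|\sum_je^{-i(\mathbf u-q\mathbf e_z)\cdot\mathbf R_j}\Big|^2\Big\rangle .
$$

Since $\kappa N'\le m$, and a second moment is at least the squared mean,

$$
I\ge\frac{m(N'-m)}{N'^2}\int d\mathbf u\,D(\mathbf u)\,|\hat\varrho(\mathbf u-q\mathbf e_z)|^2 .
\tag{14}
$$

Now confine the $N'$ atoms to a centered box of dimensions $w\times w\times w^2$ with $w\ge1$, and set $q=1$. This is the pencil of unit Fresnel number [2,3], known in restriction theory as Knapp's example [8]. The cap $|\mathbf u-\mathbf e_z|\le1/(2w)$ has area $\pi/(4w^2)$. On this cap $D\ge9/32\pi$, and $|(\mathbf u-\mathbf e_z)\cdot\mathbf R|<1/2$ throughout the box. For $m\le N'/2$ we obtain

$$
I\ge\frac{mN'}{40\,w^2}.
\tag{15}
$$

Appendix B finds, for each gas, a value of $N'$ and a box compatible with the energy $\tau$. Equation (15) then gives the three lower bounds in Eq. (12).

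### D. The dense Fermi gas

For fermions the constants can be made explicit. Let $n$ be the density at which a spin-polarized Fermi sea has energy $\varepsilon$ per atom,

$$
\varepsilon=Kn^{2/3},\qquad K=\tfrac35(6\pi^2)^{2/3}.
$$

For all $N$ and all $\varepsilon\ge1$, every fermionic state with kinetic energy at most $N\varepsilon$ obeys

$$
I\le\frac{3\pi}{8}\,N^{3/2}n^{1/2}\big(1+C\varepsilon^{-1/4}\big).
\tag{16}
$$

Conversely, let $N_e=N_g$ and $\varepsilon\to\infty$ with $\varepsilon N^{-2/3}\to0$. Then

$$
\liminf\frac{I_\star}{N^{3/2}n^{1/2}}\ge\frac{3\sqrt\pi}{32\sqrt2}\,e^{-1/4}(2\pi)^{3/4}\Big(\frac53\Big)^{9/8}=0.645\ldots
\tag{17}
$$

Both are proved in App. C. As $3\pi/8=1.178\ldots$, the optimum over all many-body states is fixed to within a factor 1.83. Equivalently, $I_\star/(N^{3/2}\varepsilon^{3/4})$ lies asymptotically between $0.122$ and $0.225$.

## V. Open system dynamics

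The upper bounds above involve no Hamiltonian. They hold at each instant of any evolution, with the kinetic energy at that instant. In two cases they can be stated in terms of the initial data alone.

The first case is the frozen gas of Ref. [4], in which the kinetic term of $\mathcal H$ is dropped. The operators $W$ and $\hat\Sigma$ commute with all positions, so the position distribution is conserved. Equations (11) and (13) then give, at all times and for arbitrary dipolar couplings,

$$
I(t)\le CN^{3/4}(\tau_0+N)^{3/4}\quad\text{(fermions)},\qquad I(t)\le CN(N+\tau_0/a)^{1/2}\quad\text{(hard spheres)},
\tag{18}
$$

where $\tau_0$ is the initial kinetic energy.

The second case is the complete Eq. (5) for moving hard spheres of either statistics. Here Eq. (11) and the packing bound give

$$
I(t)\le C(N/a)^{3/2}
\tag{19}
$$

for every initial state and every $t$.

This scaling survives the dipole-dipole interactions and the motion for long enough to release an extensive number of photons. Let $V$ be smooth and bounded, with bounded gradient. Appendix D constructs a state with $\tau_0\le CN$ for which

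$$
I(t)\ge cN^{3/2}\qquad\text{for }0\le\Gamma t\le c'N^{-1/2}.
\tag{20}
$$

The constant $c'>0$ depends on $a$, $E_R/\Gamma$, $V$ and the magnetic couplings, but not on $N$.

Integrating Eqs. (19) and (20) gives a sharp speed limit. For any fixed $0<\eta\le cc'$, the shortest time in which the gas can emit $\eta N$ photons on average is of order $1/(\Gamma\sqrt N)$. In the Dicke model this time is of order $1/(\Gamma N)$.

## VI. Experimental realization

The state behind Eq. (17) is a half-inverted Gaussian cloud with rms length $L\approx0.20\,(N/n)^{1/2}$ and rms radius $(L/2)^{1/2}$. It is excited along its axis. For $L\gg1$, Eq. (14) gives at least $I\approx0.645\,N^{3/2}n^{1/2}$ for any gas with this density profile, where $n$ is defined by $\int\varrho^{5/3}=Nn^{2/3}$.

Consider the 626 nm dysprosium line of Ref. [4], for which $k_0^3\approx10^{15}\,\mathrm{cm}^{-3}$. For $N=3000$ atoms at $10^{13}\,\mathrm{cm}^{-3}$, the cloud has an rms length of $11\,\mu$m and an rms radius of $0.74\,\mu$m. The formula gives $I\approx3.5N$, compared with $N/2$ for independent atoms and $750N$ in the Dicke limit. Varying $N$ at fixed density, with the shape adjusted as above, would test the exponent $3/2$.

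This density is too low for the asymptotic regime of Sec. IV D. That regime is more accessible at long wavelengths, since $k_0^3\approx10^{13}\,\mathrm{cm}^{-3}$ at $2.9\,\mu$m. Neglecting retardation along the pencil, as Eq. (5) does, requires $N\ll\omega_0/\Gamma$ for densities of order $k_0^3$, where $\omega_0$ is the transition frequency.

## VII. Conclusions

We have found the largest emission rate of a quantum gas, up to absolute constants, as a function of its excitation number and kinetic energy. At fixed energy per atom, the same exclusion effects that limit the density of matter replace the exponent 2 of superradiance by $3/2$. For hard spheres this exponent also governs the dynamics with recoil and with electric and magnetic dipole interactions.

Three points are not settled here. We have not determined the exact constant between Eqs. (16) and (17). Below $\tau=C_0N$ we give only upper bounds. Finally, Eq. (20) starts from a half-inverted state, and we make no claim about a spontaneous burst from full inversion.

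## Appendix A: Local exclusion

The local kinetic energy

$$
\tau_{\mathbf y}=\sum_j\int\mathbb 1(\mathbf R_j\in Q_{\mathbf y})\,|\nabla_j\psi|^2
$$

satisfies $\ell^{-3}\int d\mathbf y\,\tau_{\mathbf y}\le\tau$. Following Refs. [10,11], we split configuration space according to which atoms lie in $Q_{\mathbf y}$, and fix the coordinates of all others. This leaves a $\nu$-atom problem in the cube with no boundary condition.

**Fermions.** Let $s_{\mathbf y}$ be the total pseudospin of the atoms in the cube, and put $p_{\mathbf y}=\nu/2+s_{\mathbf y}$. Then $\nu/2\le p_{\mathbf y}\le\nu$ and $2s_{\mathbf y}\le p_{\mathbf y}$.

The kinetic energy commutes with this pseudospin. Each spin component can therefore be raised to its highest weight without changing its mean energy. It then has $p$ atoms in the same internal state, so its energy is at least the sum $E(p)$ of the lowest $p$ Neumann eigenvalues. Thus $\tau_{\mathbf y}\ge\langle E(p_{\mathbf y})\rangle$.

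The eigenvalues are $\pi^2|\mathbf m_j|^2/\ell^2$ with $\mathbf m_j\in\mathbb N_0^3$, in increasing order. The unit cubes based at the first $j$ lattice points lie in an octant of the ball of radius $|\mathbf m_j|+\sqrt3$. Hence $|\mathbf m_j|+\sqrt3\ge(6j/\pi)^{1/3}$. Minkowski's inequality and $\sum_{j\le p}j^{2/3}\ge\frac35p^{5/3}$ give

$$
\ell^{-1}(Kp^{5/3})^{1/2}\le E(p)^{1/2}+\pi\ell^{-1}(3p)^{1/2}.
$$

We apply Minkowski's inequality once more, over $\mathbf y$ and the state. With $\ell^{-3}\int\langle p_{\mathbf y}\rangle\le N$, this yields

$$
\Big(K\ell^{-5}\int d\mathbf y\,\langle p_{\mathbf y}^{5/3}\rangle\Big)^{1/2}\le\sqrt\tau+\frac{\pi\sqrt{3N}}{\ell}.
\tag{A1}
$$

Setting $\ell=1$ and using $p_{\mathbf y}\ge\nu/2$ proves the first part of Eq. (13).

**Hard spheres.** Take $\ell=1$ and $\nu\ge2$. Divide the cube into $J^3$ cells of side $h=1/J$, where $J=\lfloor(\nu/2)^{1/3}\rfloor$. Then $\nu/16\le J^3\le\nu/2$, so at least $\nu/2$ atoms share their cell with another atom. If $h<a/\sqrt3$ this is impossible, and $\psi$ vanishes in this sector. We may therefore assume $h\ge a/\sqrt3$.

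Regard $\psi$ as a function of one position in a cell that contains another atom. It vanishes on a subset of the cell of volume at least $ca^3$. Let $\bar\psi$ be its mean over the cell. The scale-invariant Poincaré-Sobolev inequality $\|\psi-\bar\psi\|_6\le C\|\nabla\psi\|_2$ then implies $|\bar\psi|a^{1/2}\le C\|\nabla\psi\|_2$. Consequently

$$
\|\psi\|_2\le h^{3/2}|\bar\psi|+h\|\psi-\bar\psi\|_6\le Ch^{3/2}a^{-1/2}\|\nabla\psi\|_2 .
$$

Each atom that shares a cell thus contributes at least $caJ^3$ to the kinetic energy. Summing gives $\tau_{\mathbf y}\ge ca\langle\nu^2\,\mathbb 1(\nu\ge2)\rangle$. Integrating over $\mathbf y$ proves the second part of Eq. (13).

## Appendix B: Kinetic energy of the trial states

Let $\phi$ be the normalized Dirichlet ground state of the box. It obeys $\phi^2\le8/w^4$ and $\int|\nabla\phi|^2\le3\pi^2$. Below, $C_1$ and $C_0$ are sufficiently large absolute constants.

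**Point bosons.** Put all atoms in $\phi$ with $w=1$. The kinetic energy is at most $CN$, and Eq. (15) gives $I\ge mN/40$.

**Fermions.** For integer $w$, divide the box into $w^4$ unit cubes. Distribute $N'$ atoms as evenly as possible among them and fill the lowest Dirichlet modes. Including the imprint, the energy is at most $CN'+CN'^{5/3}w^{-8/3}$. This is below $\tau$ if $w$ is the smallest positive integer with $w^{8/3}\ge C_1N'^{5/3}/\tau$. Equation (15) becomes

$$
I\ge cm\min\{N',\ \tau^{3/4}N'^{-1/4}\}.
$$

Choose $N'=\min\{N,\max(2m,\lceil\tau^{3/5}\rceil)\}$. Then $\min(N,\tau^{3/5})\le N'\le2\max(m,\tau^{3/5})$, which gives the fermionic line of Eq. (12).

**Hard-sphere bosons.** Take $N'=N$ and the Jastrow function $\prod_j\phi(\mathbf R_j)\prod_{i<j}f(R_{ij})$. Here $f$ vanishes for $R\le a$, equals one for $R\ge2a$, and is linear in between.

Fix all atoms but the first, at mutual distances at least $a$, and let $F(\mathbf R_1)=\prod_{j>1}f(R_{1j})$. Then $F=1$ outside a set of volume $CNa^3$. At most 125 of the fixed atoms lie within $2a$ of any point, so $|\nabla F|\le125/a$. For $w^4\ge C_1Na^3$ it follows that

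$$
\int\phi^2F^2\ge\tfrac12,\qquad\int|\nabla(\phi F)|^2\le C\Big(1+\frac{aN}{w^4}\Big).
$$

The total kinetic energy is therefore at most $CN(1+aN/w^4)$. The choice $w^4=C_1\max\{1,\,aN^2/\tau,\,Na^3\}$ keeps it below $\tau$. Equation (15) then gives the last line of Eq. (12).

## Appendix C: Constants for the dense Fermi gas

**Upper bound.** Angular momentum algebra gives $S_{\mathbf y}^\dagger S_{\mathbf y}\le(s_{\mathbf y}+\frac12)^2$. For fixed positions we therefore have

$$
\|S_{\mathbf y}\chi\|\le\tfrac12\big(\langle p_{\mathbf y}^2\rangle_\chi^{1/2}+\mathbb 1(\nu\ge1)\big).
$$

Since $p\le\nu$,

$$
\langle p^2\rangle_\chi\le\nu^{1/3}\langle p^{5/3}\rangle_\chi\le\big(\nu\langle p^{5/3}\rangle_\chi\big)^{3/4}.
$$

Moreover $\int\nu=N\ell^3$, and this also bounds the volume of the set where $\nu\ge1$. We insert these estimates in Eq. (10) and use the Minkowski and Cauchy-Schwarz inequalities. With $Y=\ell^{-5}\int d\mathbf y\,\langle p_{\mathbf y}^{5/3}\rangle_\chi$, the result is

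$$
I(\chi)\le\frac{3\pi}{8b_0^2}\Big[(NY)^{3/8}+(N/\ell)^{3/4}\Big]^2 .
$$

The right side is increasing and concave in $Y$. By Eq. (A1), the average of $Y$ over positions is at most $(N/K)(\sqrt\varepsilon+\pi\sqrt3/\ell)^2$. Choosing $\ell=\varepsilon^{-1/6}$ gives Eq. (16).

**Lower bound.** Fix $0<\delta<1$ and take the profile

$$
\varrho_0(\mathbf R)=\frac{2N}{(2\pi)^{3/2}L^2}\exp\Big(-\frac{R_\perp^2}{L}-\frac{Z^2}{2L^2}\Big),\qquad
L^2=\frac{2(3/5)^{9/4}}{(2\pi)^{3/2}}\,\frac{N}{(1-\delta)n}.
$$

It satisfies $\int\varrho_0^{5/3}=N[(1-\delta)n]^{2/3}$. In the stated limit, both $n$ and $L$ diverge.

In each unit cube $Q$ of a cubic tiling, fill the lowest $\lfloor\int_Q\varrho_0\rfloor$ Dirichlet modes. The rounding omits at most $\sum_Q(\int_Q\varrho_0)^{1/2}=O(Nn^{-1/2})$ atoms. These are placed far away as in Sec. IV C.

By Weyl's law, for every $\delta'>0$, filling $p$ modes costs at most $(1+\delta')Kp^{5/3}+C_{\delta'}p$. By Jensen's inequality, $\sum_Q(\int_Q\varrho_0)^{5/3}\le\int\varrho_0^{5/3}$. For small enough $\delta'$, the total kinetic energy including the imprint is thus eventually below $N\varepsilon$.

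We imprint $q=1-1/(2L)$. The shift compensates the diffractive phase of the emitted beam; phase optimization of this kind has been studied for single-photon collection [13]. Near $\mathbf e_z$ put $v=L|\mathbf u_\perp|^2/2$. For bounded $v$, the wave vector $\mathbf u-q\mathbf e_z$ tends to zero, so the structure inside the cubes does not affect the limit. We obtain

$$
\frac{|\hat\varrho(\mathbf u-q\mathbf e_z)|^2}{N^2}\to e^{-v-(v-1/2)^2}=e^{-1/4-v^2}.
$$

The solid angle element tends to $2\pi\,dv/L$, $D$ tends to $3/8\pi$, and the prefactor in Eq. (14) tends to $1/4$. Fatou's lemma gives

$$
\liminf\frac{LI}{N^2}\ge\frac{3\sqrt\pi}{32}\,e^{-1/4}.
$$

Substituting $L$ and letting $\delta\to0$ proves Eq. (17).

## Appendix D: Persistence of the emission

We set $\Gamma=1$. The constant $C'$ may depend on $a$ and on the couplings, but not on $N$. The operators $W$ and $\hat\Sigma$ are bounded and have bounded gradients on the hard-sphere domain. They therefore preserve finite kinetic energy and the Dirichlet condition. The Dyson series about the free motion converges in the energy norm, which justifies the time derivatives below.

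**Norm of the coupling matrix.** Let $\mathcal G_{ij}=G(\mathbf R_{ij})$ for $i\ne j$, and $\mathcal G_{jj}=0$. We show that

$$
\|\mathcal G\|\le C'\sqrt N
\tag{D1}
$$

for every allowed configuration, using a near-far splitting as in Tomas's argument [8]. With $\Lambda=\sqrt N$ and $\zeta=1+i/\Lambda$,

$$
\frac{e^{iR}}{R}=\frac{e^{i\zeta R}}{R}+e^{iR}\int_0^{1/\Lambda}e^{-sR}\,ds .
$$

For $R\ge a$, the last term and its derivatives up to second order are at most $C'/\Lambda$. It contributes at most $C'N/\Lambda$ to the norm.

The first term gives a kernel $G_\zeta$ that solves the Helmholtz equation away from the origin. Let $B_j$ be the uniform probability density on the ball of radius $a/3$ around $\mathbf R_j$. The mean value property gives, for $i\ne j$,

$$
G_\zeta(\mathbf R_{ij})=\lambda^{-2}\int B_i\,(G_\zeta*B_j).
$$

Here $\lambda$ is the average of $\sin(\zeta r)/(\zeta r)$ over that ball, and $|\lambda|\ge1/2$. Convolution with $G_\zeta$ has the Fourier multiplier $(1-|\mathbf d\cdot\mathbf k|^2)/(k^2-\zeta^2)$, whose modulus is at most $C\Lambda$. The $B_j$ are orthogonal, with squared norm $C/a^3$. The matrix $\int B_i(G_\zeta*B_j)$ thus has norm at most $C'\Lambda$, and removing its diagonal at most doubles this bound. This proves Eq. (D1).

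**Heating.** Let $\tau(t)$ be the kinetic energy at time $t$. Since $\|\nabla_jW\|\le C'N$, the Hamiltonian contributes at most $C'N\sqrt{N\tau}$ to $\dot\tau$. For each direction $\mathbf u$, the dissipator contributes

$$
\sum_j\Big[\|\hat\Sigma_j'\psi\|^2+\mathrm{Re}\langle\hat\Sigma_j'\psi,\hat\Sigma\nabla_j\psi\rangle-\mathrm{Re}\langle\hat\Sigma\psi,\hat\Sigma_j'\nabla_j\psi\rangle\Big]\le N+2N\sqrt{N\tau}.
$$

Here $\hat\Sigma_j'=\nabla_j\hat\Sigma$ has norm one, and $\|\hat\Sigma\|\le N$. Hence $d\sqrt{\tau+N}/dt\le C'N^{3/2}$. If $\tau_0\le CN$, then

$$
\tau(t)\le C'N^2\qquad\text{for }t\le N^{-1/2}.
\tag{D2}
$$

**The bright mode.** Take $w=CN^{1/4}$, so that the box of Sec. IV C holds $N$ balls of diameter one with centers at least two apart. Put one atom in each ball, in a fixed smooth orbital and in the internal state $(|g\rangle+e^{iZ}|e\rangle)/\sqrt2$. Then symmetrize or antisymmetrize. This state, a moving-atom version of the product state of Refs. [6,7], has $\tau_0\le CN$.

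Let $f$ be the $L^2$-normalized indicator function of the cap of Sec. IV C, and define

$$
A=\int d\mathbf u\,f\sqrt D\,\hat\Sigma(\mathbf u)=\sum_j\sigma_j\,\mathcal U(\mathbf R_j).
$$

Everywhere in space, $|\mathcal U|$ and $|\nabla\mathcal U|$ are at most $C/w$. The Cauchy-Schwarz inequality gives $I\ge|\langle A\rangle|^2$ in every state. The phase estimate leading to Eq. (15) gives $|\langle A\rangle_0|\ge cN/w$.

The terms of Eq. (5) other than the kinetic energy commute with functions of the positions. They act on $\sigma_j$ as

$$
\sigma_j\mapsto-\Big(\tfrac12+i\,\delta\hat\omega_j\Big)\sigma_j-3\pi i\,\sigma_j^z\sum_l\mathcal G_{jl}\sigma_l .
$$

The magnetic shift obeys $\|\delta\hat\omega_j\|\le C'\sum_{l\ne j}R_{jl}^{-3}\le C'\ln(N+1)$. For the last term, Eq. (D1) and $\sum_l\|\sigma_l\psi\|^2\le N$ give

$$
\sum_j\Big\|\sum_l\mathcal G_{jl}\sigma_l\psi\Big\|\le C'N^{3/2}.
$$

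The kinetic term contributes at most $C'\sqrt{N\tau}/w$ to $|d\langle A\rangle/dt|$. Together with Eq. (D2), these estimates give

$$
\Big|\frac{d\langle A\rangle}{dt}\Big|\le\frac{C'N^{3/2}}{w}\qquad\text{for }t\le N^{-1/2}.
$$

Thus $|\langle A\rangle|\ge cN/(2w)$ up to a time $c'N^{-1/2}$. Since $w^2\asymp\sqrt N$, Eq. (20) follows.

## References

[1] R. H. Dicke, Phys. Rev. **93**, 99 (1954).

[2] M. Gross and S. Haroche, Phys. Rep. **93**, 301 (1982).

[3] N. E. Rehler and J. H. Eberly, Phys. Rev. A **3**, 1735 (1971).

[4] N. S. Baßler, I. Varma, M. Proske, P. Windpassinger, K. P. Schmidt, and C. Genes, *Cooperative effects in dense cold atomic gases including magnetic dipole interactions*, arXiv:2306.11486.

[5] J. Lyne, K. P. Schmidt, C. Genes, and N. S. Bassler, *Dicke superradiance in degenerate quantum matter: interplay of exchange statistics and spatial confinement*, arXiv:2603.00778.

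[6] W.-K. Mok, A. Poddar, E. Sierra, C. C. Rusconi, J. Preskill, and A. Asenjo-Garcia, *Universal scaling laws for correlated decay of many-body quantum systems*, arXiv:2406.00722.

[7] C. C. Rusconi, E. Sierra, W.-K. Mok, A. Poddar, S. B. Jäger, and A. Asenjo-Garcia, *Optical depth dictates universal bounds on many-body decay in atomic ensembles*, arXiv:2604.24680.

[8] P. A. Tomas, Bull. Amer. Math. Soc. **81**, 477 (1975); E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993).

[9] D. Foschi, *Global maximizers for the sphere adjoint Fourier restriction inequality*, arXiv:1310.2510, Theorem 1.1.

[10] F. J. Dyson and A. Lenard, J. Math. Phys. **8**, 423 (1967); E. H. Lieb and W. E. Thirring, Phys. Rev. Lett. **35**, 687 (1975).

[11] D. Lundholm, F. Portmann, and J. P. Solovej, *Lieb-Thirring bounds for interacting Bose gases*, arXiv:1402.4463.

[12] R. H. Lehmberg, Phys. Rev. A **2**, 883 (1970); M. Lewenstein, L. You, J. Cooper, and K. Burnett, Phys. Rev. A **50**, 2207 (1994).

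[13] A. Kurkó *et al.*, *Optimal collection of radiation emitted by a trapped atomic ensemble*, arXiv:2011.07094.
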